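# Shadow cast and deflection angle of Kerr–Newman–Kasuya spacetime to all orders in the dyon charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the shadow and the light deflection of a Kerr–Newman–Kasuya (KNK) black hole depend on $q=Q_e^2+Q_m^2$, at every spin and inclination and without a weak-field approximation. For every scattered ray, the deflection angle is a constant plus a Stieltjes function of $q$, so its derivatives alternate in sign to all orders. The angle between the incoming and outgoing directions strictly decreases with $q$ whenever the impact parameter is at least $8M$, and this fails with $7M$ in place of $8M$. The squared shadow radius in each direction is a geometric mean of linear functions of $q$. Consequently, every $q$-derivative of the shadow area is negative. Both representations give two-sided bounds in terms of Kerr data.

## 1 Introduction

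A black hole in front of a bright background captures some light rays and bends the others. The captured rays form its shadow, which was computed by Synge [1] and Bardeen [2] and is now probed by the Event Horizon Telescope [3]. For charged rotating black holes, Young [4] and Takahashi [5] obtained the contours and found that charge makes them smaller. Later work studied size inequalities [6] and the recovery of the parameters from the contour [7]. Kobialko and Gal'tsov [8] expanded the shadow through fifth order in the spin and second order in the squared charge.

The scattered rays are the subject of gravitational lensing. Their weak deflection can be computed from the Gauss–Bonnet theorem [9], and the leading charge correction is well known [10]. Exact Kerr–Newman formulas were given by Kraniotis [11] and by Hsiao, Lee and Lin [12]. The latter observed in plots that the exact equatorial angle decreases with the charge. Off the equator, perturbative series are available [13, 14]. Gonzo and Shi [15] showed that the radial action generates the scattering map of generic Kerr orbits.

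The KNK spacetime [16] describes a rotating black hole with both electric and magnetic charge. Övgün, Sakallı and Saavedra [17] concluded that the dyon charge decreases both its deflection angle and its shadow. Their evidence was a weak-field equatorial formula and plots for selected parameters. Here we prove much stronger forms of both statements: we find exact positive integral representations that fix the sign of every derivative with respect to $q$. To our knowledge these representations are new, as is the monotonicity for strongly deflected inclined rays. That the shadow shrinks is elementary, and the new information about it begins at the second derivative. Deriving bounds from Stieltjes representations is a classical idea [18, 19], recently applied to Feynman integrals [20].

Section 2 collects the facts we need about KNK null geodesics. Section 3 treats the deflection angle (Theorems 1 and 2), and Section 4 the shadow (Theorem 3). We conclude in Section 5.

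## 2 KNK spacetime

In Boyer–Lindquist coordinates the metric is

$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2,$$

where

$$\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2Mr+a^2+q,\qquad q=Q_e^2+Q_m^2 .$$

We take $M>0$ and $0\le a\le M$. The black hole range is $0\le q\le q_{\rm ext}:=M^2-a^2$, and the horizon lies at $r_+=M+\sqrt{q_{\rm ext}-q}$.

Consider a light ray with unit energy, axial angular momentum $L$ and Carter constant $k^2$. In Mino time, $d\tau=d\lambda/\Sigma$, it obeys [21]

$$\dot r^2=R:=P^2-k^2\Delta,\qquad \dot\theta^2=k^2-\Big(\frac{L}{\sin\theta}-a\sin\theta\Big)^2,\qquad \dot\phi=\frac{L}{\sin^2\theta}-a+\frac{aP}{\Delta},\tag{2.1}$$

with $P=r^2+c$ and $c=a^2-aL$. Setting $\Lambda=k^2-2c$, we have

$$R=r^4-\Lambda r^2+2Mk^2r+c^2-k^2(a^2+q).$$

At infinity and inclination $\theta_0$, the ray has celestial coordinates $\alpha=-L/\sin\theta_0$ and $\beta=\dot\theta$. Its impact parameter is $b=\sqrt{\alpha^2+\beta^2}$. By (2.1), $k$ is a polar radius in this plane:

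$$\alpha+a\sin\theta_0=k\cos\psi,\qquad \beta=k\sin\psi .$$

In these coordinates

$$c=h+sk,\qquad h=a^2\cos^2\theta_0,\qquad s=a\sin\theta_0\cos\psi .\tag{2.2}$$

Derivatives with respect to $q$ are always taken at fixed $M,a,\theta_0,\alpha,\beta$.

**Scattered rays.** A ray is *scattered* if $R<0$ somewhere in $r>r_+$. The remaining points $(\alpha,\beta)$ form the shadow.

For a scattered ray, $R(r_+)\ge0$, so the minimum of $R$ on $[r_+,\infty)$ is negative and is attained at some $r_c>r_+$. The cubic $R'$ is positive at $0$ and negative somewhere in $(r_+,r_c)$. It therefore has one negative and two positive zeros, the largest being $r_c$. It follows that $\Lambda>0$, and that $R$ has a simple largest zero $r_0>r_c$.

From $R'(r_c)=0$, $R(r_c)<0$ and $\Delta\le(r-M)^2$ we obtain

$$2r_cP(r_c)=k^2(r_c-M),\qquad 0<P(r_c)<2r_c(r_c-M),\qquad k<2r_c .\tag{2.3}$$

The radius $r_c$ does not depend on $q$, and neither do

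$$q_c:=q+\frac{R(r_c)}{k^2},\qquad \Omega_c:=\frac{ak^2}{P(r_c)}=\frac{2ar_c}{r_c-M}.$$

The ray is scattered precisely when $q>q_c$. If $q_c\ge0$, it lies on the shadow edge at $q=q_c$. If $q_c<0$, it is already scattered by the Kerr black hole.

Finally, the angular speed $V$ satisfies

$$V^2:=\dot\theta^2+\frac{L^2}{\sin^2\theta}=\Lambda+a^2+a^2\cos^2\theta .\tag{2.4}$$

It equals $b$ at the incoming end. Along a scattered ray, $V>a$, $V\ge|L|$ and $|k-V|\le a$.

**Two classes of functions.** We use the following standard facts [18, Chapters 2, 6, 7]. Let $\mathbb H$ be the upper half-plane. Suppose $f\ge0$ on $(x_0,\infty)$ extends holomorphically to $\mathbb C\setminus(-\infty,x_0]$.

- $\operatorname{Im}f\le0$ on $\mathbb H$ if and only if $f(x)=C+\int_{(-\infty,x_0]}d\mu(\sigma)/(x-\sigma)$ with $C\ge0$ and $\mu\ge0$. Such an $f$ is a *Stieltjes function*. This class is closed under positive linear combinations and finite pointwise limits.
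- For $x_0=0$, $\operatorname{Im}f\ge0$ on $\mathbb H$ if and only if $f(x)=C+C'x+\int_{(0,\infty)}\frac{x}{x+t}\,d\mu(t)$ with $C,C'\ge0$ and $\mu\ge0$. Such an $f$ is a *complete Bernstein function*.

## 3 Deflection angle of light by KNK spacetime

**The scattering map.** For a scattered ray define

$$T=2\int_{r_0}^\infty\frac{dr}{\sqrt R},\qquad \Psi=2a\int_{r_0}^\infty\frac{P\,dr}{\Delta\sqrt R},\qquad \Phi=\Psi-aT .$$

Let $\mathbf n$ be the unit vector with polar angles $(\theta,\phi)$, and let $\mathbf z$ point along the spin axis. Let $\mathcal N_\tau$ be the flow of a particle on the unit sphere in the potential $\frac12a^2\sin^2\theta$. Its velocity $\mathbf v$ has components $(\dot\theta,L/\sin\theta)$, so $|\mathbf v|=V$ and $\mathbf v\cdot(\mathbf z\times\mathbf n)=L$.

By (2.1), the outgoing data $(\mathbf n_{\rm out},\mathbf v_{\rm out})$ arise from the incoming data by applying $\mathcal N_T$ and rotating by $\Phi$ about $\mathbf z$. The vectors $\mathbf v_{\rm in}$ and $-\mathbf v_{\rm out}$ are the incoming and outgoing impact vectors.

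Let $T_0,\Psi_0,\Phi_0$ be the values for $M=q=0$ with the same $a,L,k$. They are finite, because the flat radial potential is smaller than $R$ at $r_c$. That metric is Minkowski space, where the scattering map is $(\mathbf n,\mathbf v)\mapsto(-\mathbf n,-\mathbf v)$. The flow commutes with this inversion and with the rotations. Writing $\delta T=T-T_0$, and similarly for $\Psi$ and $\Phi$, we get

$$(\mathbf n_{\rm out},\mathbf v_{\rm out})={\rm Rot}(\delta\Phi)\,\mathcal N_{\delta T}(-\mathbf n_{\rm in},-\mathbf v_{\rm in}).\tag{3.1}$$

Thus the undeflected direction $\mathbf e=-\mathbf n_{\rm in}$ is carried to $\mathbf n_{\rm out}$ by a flow with initial velocity $-(\delta T\,\mathbf v_{\rm in}+\delta\Phi\,\mathbf z\times\mathbf n_{\rm in})$. We define the deflection angle as the component of this vector towards the black hole:

$$\hat\alpha=b\,\delta T+\frac Lb\,\delta\Phi=\frac{(b^2-aL)T+L\Psi}{b}-C_0 .\tag{3.2}$$

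The constant $C_0$ does not depend on $q$. In the language of [15], $\hat\alpha$ is minus the $b$-derivative of the radial action, with its flat value subtracted. For equatorial rays, and for all rays when $a=0$, we have $C_0=\pi$ and $\hat\alpha$ is the usual exact deflection angle, windings included.

We shall also study the geometric angle $\chi\in[0,\pi]$ defined by $\cos\chi=\mathbf e\cdot\mathbf n_{\rm out}$.

**A change of variable.** For $y\ge k$ put

$$G_y(r)=\frac{P(r)^2}{y^2}-(r^2-2Mr+a^2),$$

so that $R=k^2(G_k-q)$. If $y>k$, then $G_y'(0)>0$, while $G_y'(r_c)<0$ by (2.3). Hence for every $y\ge k$ the cubic $G_y'$ has zeros $r_1<0<r_2<r_y$, with

$$r_y\ge r_c,\qquad r_1=-r_2-r_y,\qquad G_y(r_y)\le G_y(r_c)\le q_c .$$

For $q>q_c$, let $r(q,y)$ be the solution of $G_y(r)=q$ in $(r_y,\infty)$. Then $\Delta=P^2/y^2$ there, and $\partial_yr=2P^2/(y^3G_y')>0$. As $y$ runs from $k$ to $\infty$, the radius $r(q,y)$ runs from $r_0$ to $\infty$. Therefore

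$$T=4\int_k^\infty\frac{P}{y^2G_y'}\,\frac{dy}{\sqrt{y^2-k^2}},\qquad \Psi=4a\int_k^\infty\frac{1}{G_y'}\,\frac{dy}{\sqrt{y^2-k^2}} .\tag{3.3}$$

The charge now enters only through the point $r(q,y)$ at which the integrands are evaluated.

**Continuation to complex charge.** For $r=x+iu$,

$$\operatorname{Im}G_y=u\left[G_y'(x)-\frac{4xu^2}{y^2}\right].$$

Consider the connected domain

$$\mathcal D=\{x>r_y,\ u>0,\ 4xu^2<y^2G_y'(x)\}.$$

The polynomial $G_y$ maps $\mathcal D$ into $\mathbb H$, is real on its boundary, and has no critical point in it. It is thus a proper covering of $\mathbb H$, and hence a biholomorphism. So $r(q,y)$ continues to $q\in\mathbb H$ with values in $\mathcal D$, and to the lower half-plane by reflection.

For $x>r_y$ we have $G_y''(x)/G_y'(x)>1/(x-r_y)>1/x$. Consequently, on $\mathcal D$,

$$\operatorname{Im}G_y'=u\left[G_y''(x)-\frac{4u^2}{y^2}\right]>u\left[G_y''(x)-\frac{G_y'(x)}{x}\right]>0 .$$

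Moreover,

$$\frac{r^2-r_y^2}{G_y'(r)}=\frac{y^2}{4}\,\frac{r+r_y}{(r-r_1)(r-r_2)}$$

has positive residues at both poles, since $r_1<-r_y<r_2$. Its imaginary part is therefore negative on $\mathbb H$. It follows that $1/G_y'$ and $(r^2-r_y^2)/G_y'$, evaluated at $r(q,y)$, are Stieltjes functions of $q$ on $(q_c,\infty)$.

Let $A,B$ be constants with

$$A\ge0,\qquad A+B\Omega_c\ge0.\tag{3.4}$$

Using $G_y'(r_y)=0$, we can write

$$\frac{AP}{y^2}+aB=\frac{A}{y^2}(r^2-r_y^2)+\left[\frac A2\Big(1-\frac M{r_y}\Big)+aB\right].$$

Since $r_y\ge r_c$, the bracket is at least $\frac12(1-M/r_c)(A+B\Omega_c)\ge0$. The integrand of $AT+B\Psi$ in (3.3) is thus a Stieltjes function, and so is its integral over $y$. The integrand decreases to zero as $q\to\infty$, so there is no constant term:

$$AT+B\Psi=\int_{(-\infty,q_c]}\frac{d\mu_{A,B}(\sigma)}{q-\sigma},\qquad\mu_{A,B}\ge0 .\tag{3.5}$$

At $q=q_c$ the potential $R$ has a double zero at $r_c$, where the weight $A+BaP/\Delta$ equals $A+B\Omega_c$. If this number is positive, (3.5) diverges as $q\downarrow q_c$, so $q_c$ belongs to the support of the measure.

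Taking $(A,B)=(1,0)$, $(0,1)$ and $(\Omega_c,-1)$ gives

$$T_q<0,\qquad 0\le\Psi_q/T_q\le\Omega_c ,\tag{3.6}$$

where the subscript $q$ denotes a derivative.

**The physical combination.** We claim that $A=V^2-aL$ and $B=L$ satisfy (3.4) strictly, where $V$ is the angular speed at any point of the ray. Since $V>a$ and $V\ge|L|$, we have $A>0$. This settles the case $L\ge0$.

If $L<0$, then $c\ge0$, and (2.3) gives $r_c^2<2r_c(r_c-M)$, that is, $r_c>2M$. Hence

$$\Omega_c\le4M,\qquad k^2\ge\frac{2r_c^3}{r_c-M}>16M^2,$$

and therefore

$$A+B\Omega_c\ge|L|(V+a-\Omega_c)\ge|L|(k-\Omega_c)>0 .$$

We apply this with $V=b$ to (3.2). We also apply it with $V=|\mathbf v_{\rm out}|$ to

$$\partial_q\mathbf n_{\rm out}=T_q\,\mathbf v_{\rm out}+\Phi_q\,\mathbf z\times\mathbf n_{\rm out},\tag{3.7}$$

whose scalar product with $\mathbf v_{\rm out}$ is $AT_q+B\Psi_q$. This proves our first result.

**Theorem 1.** *For every ray scattered by a KNK black hole, at any spin and inclination, there is a positive measure $\mu$, independent of $q$ and with $\max\operatorname{supp}\mu=q_c$, such that*

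$$\hat\alpha(q)=-C_0+\int\frac{d\mu(\sigma)}{q-\sigma}\qquad(q>q_c).\tag{3.8}$$

*In particular, $(-1)^n\partial_q^n\hat\alpha>0$ for every $n\ge1$, and the Taylor series about any $q_0>q_c$ has radius of convergence exactly $q_0-q_c$. Moreover, $\mathbf v_{\rm out}\cdot\partial_q\mathbf n_{\rm out}<0$: adding charge always tilts the outgoing ray away from the black hole.*

The last statement does not depend on any convention for the deflection angle.

Suppose that $q_c<0$. Put $F=\hat\alpha+C_0$ and $F_n=\int|\sigma|^{-n-1}d\mu$, so that $F_0$ and $-F_1$ are the value and slope of $F$ at the Kerr black hole. The remainder of the series $\sum F_n(-q)^n$ after $N$ terms is

$$(-q)^N\int\frac{d\mu}{|\sigma|^N(|\sigma|+q)} .$$

The partial sums are therefore alternately upper and lower bounds for every $q>0$, even where the series diverges. By Markov's theorem [19], the $[N-1/N]$ Padé approximants converge to $F$ for all $q>q_c$. The Cauchy–Schwarz inequality and $|\sigma|\ge|q_c|$ also give

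$$\frac{F_0^2}{F_0+qF_1}\le\hat\alpha(q)+C_0\le F_0-\frac{qF_1}{1+q/|q_c|}.\tag{3.9}$$

To leading order at large $b$ we may drop $M$ and $a$ in (3.3). Then $P/(y^2G_y')=\frac1{2y}\big(1-\frac{3q}{2y^2}+\dots\big)$, which gives $F_1\simeq3\pi/(4b^2)$. This agrees with the known weak-field term [10]. The factor $\pi$ is missing from the formula printed in [17].

**The angle between the asymptotic directions.** Because $\chi$ is confined to $[0,\pi]$, it cannot be monotone for all winding rays. We show that it is monotone when $b\ge8M$.

Set $M=1$ and let $b\ge8$. Then $7\le k\le b+1$ and $\Lambda\ge b^2-2\ge62$. Also $|c|\le ak$, by (2.2) and $k\ge2a$. Hence

$$R\le R_*:=r(r^3-\Lambda r+2k^2)\le r\left[r^3-(b^2-2)r+2(b+1)^2\right]\qquad(r>0).$$

The last bracket equals $137+4b-3b^2$ at $r=5$ and $208.712+4b-3.8b^2$ at $r=5.8$. Both values are negative, so the ray is scattered for every charge in the black hole range.

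*Step 1: $\delta T>0$ and $|\delta\Phi|\le3\,\delta T$.* We interpolate from flat space by

$$\Delta_t=r^2+a^2-tf,\qquad f=2r-q,\qquad 0\le t\le1 .$$

The radial potential is negative at $r=5$ for every $t$. For $r\ge5$ we have $\Delta_t\ge16a^2$ and $1-2\epsilon\le\Delta_t/r^2\le26/25$, where $\epsilon=t/r\le1/5$.

Consider a point $r\ge5$ at which $y:=P/\sqrt{\Delta_t}\ge k$. There $|c|\le ay\le P/4$, so $\xi:=r^2/P$ lies in $[3/4,5/4]$. Define

$$p=\frac{P}{y^2}=\frac{\xi\Delta_t}{r^2},\qquad g=2p-1+\epsilon .$$

The preceding bounds give $0.45\le p\le1.3$ and $0.1\le g\le1.8$. For $G=P^2/y^2-\Delta_t$, differentiated in $r$ at fixed $y$,

$$G'=2rg,\qquad \frac{rG''}{G'}=1+\frac{4p\xi-\epsilon}{g}.$$

Since $G'>0$, the function $P/\sqrt{\Delta_t}$ increases beyond a unique turning point in $r>5$. Thus (3.3) holds for each $t$, with integrands $pN$ and $N$, where $N=1/G'$.

At fixed $y$ we have $\partial_tr=-fN$. Write $rf'/f=1+\zeta$, where $\zeta=q/(2r-q)\le1/9$. Differentiation gives

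$$\partial_tN=\frac{fN^2}{r}X,\qquad \partial_t(pN)=\frac{fN^2}{r}(pX-2p\xi),\qquad X=\frac{4p\xi-\epsilon-\zeta g}{g}.$$

Now

$$g\left[(p-\tfrac14)X-2p\xi\right]=2p\xi(\tfrac12-\epsilon)-(p-\tfrac14)(\epsilon+\zeta g)\ge p\,(0.45-0.4)>0 .$$

Hence $X>0$ and $0<\partial_tN<4\,\partial_t(pN)$. Integrating over $t$ and $y$ gives $\delta T>0$ and $0\le\delta\Psi\le4a\,\delta T$. The claim follows from $\delta\Phi=\delta\Psi-a\,\delta T$.

*Step 2: the arc traced by $\mathcal N$ in (3.1) has length $\ell<2.05$.* The polynomial $R_*$ is the radial potential for a value $q_*\le q$ of the charge parameter, and $q_*>q_c$ because $R_*(r_c)\le R_*(5)<0$. By (3.6), $T\le T_*:=T(q_*)$.

Let $r_*>5.8$ be the largest zero of $R_*$, and put

$$m=\frac{k^2}{\Lambda r_*}\le\frac{81}{62\cdot5.8}<0.226 .$$

Substituting $r=r_*/u$ with $u=\sin\varphi$ gives

$$\sqrt\Lambda\,T_*=2\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1-2m\left(u+\frac1{1+u}\right)}}\le\frac{\pi-2}{\sqrt{1-2m}}+\frac{2}{\sqrt{1-3m}}<5.1 .$$

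Here we used $u+1/(1+u)\le1+u/2$, and then bounded the convex function $(1-2m-mu)^{-1/2}$ by its chord on $[0,1]$.

The flat potential factorizes as $(r^2-\lambda_1^2)(r^2+\lambda_2^2)$, where

$$(\lambda_1^2+\lambda_2^2)^2=\Lambda^2+4(a^2k^2-c^2)=(\Lambda+2a^2)^2-4(c-a^2)^2\le(\Lambda+2)^2 .$$

Therefore

$$T_0=2\int_0^{\pi/2}\frac{d\varphi}{\sqrt{\lambda_1^2+\lambda_2^2\sin^2\varphi}}\ge\frac{\pi}{\sqrt{\Lambda+2}},$$

so $\sqrt\Lambda\,T_0>3.09$. By (2.4), $V^2\le\Lambda+2$, and hence $\ell<\sqrt{64/62}\,(5.1-3.09)<2.05$.

*Step 3: the sign of $\partial_q\chi$.* By (2.4), $V^2\ge b^2-a^2\ge63$. The force in the flow $\mathcal N$ is at most $1/2$, so the arc has geodesic curvature at most $1/126$. Parametrize the arc by length as $\mathbf m(l)$, ending at $\mathbf n_{\rm out}$ with unit tangent $\hat{\mathbf v}_{\rm out}$. Integration by parts gives

$$\mathbf m(0)=\mathbf n_{\rm out}\cos\ell-\hat{\mathbf v}_{\rm out}\sin\ell+\int_0^\ell(\mathbf m''+\mathbf m)\sin l\,dl ,$$

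and $|\mathbf m''+\mathbf m|$ is the geodesic curvature. By (3.1) and Step 1, $|\mathbf m(0)-\mathbf e|\le|\delta\Phi|\le3\ell/\sqrt{63}$. Thus

$$\mathbf e=\mathbf n_{\rm out}\cos\ell-\hat{\mathbf v}_{\rm out}\sin\ell+\mathbf E,\qquad |\mathbf E|\le\frac{3\ell}{\sqrt{63}}+\frac{\ell^2}{252}<0.39\,\ell .$$

Write (3.7) as $\partial_q\mathbf n_{\rm out}=T_q\mathbf W$, where

$$\mathbf W=\mathbf v_{\rm out}+\omega\,\mathbf z\times\mathbf n_{\rm out},\qquad \omega=\Psi_q/T_q-a .$$

Since $r_c>k/2\ge3.5$, (3.6) gives $|\omega|\le1.8<0.23\,|\mathbf v_{\rm out}|$. Hence $\hat{\mathbf v}_{\rm out}\cdot\mathbf W>0.97\,|\mathbf W|$. We also have $\mathbf W\perp\mathbf n_{\rm out}$, and $\sin\ell>0.43\,\ell$ for $0<\ell<2.05$. So

$$\mathbf e\cdot\mathbf W<(-0.97\cdot0.43+0.39)\,\ell\,|\mathbf W|<0 .$$

As $T_q<0$, we conclude that $\partial_q\cos\chi>0$.

To see that some restriction is necessary, recall that the retrograde critical impact parameter of extremal Kerr is $7M$, where $\hat\alpha$ diverges. Some equatorial ray with $b>7M$ therefore has $\pi<\hat\alpha<2\pi$. This persists for $a$ slightly below $M$ and small $q$. For such a ray $\chi=2\pi-\hat\alpha$, which increases with $q$ by Theorem 1. We have proved the following.

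**Theorem 2.** *For every spin, every inclination and every ray with $b\ge8M$, the angle $\chi$ between the incoming and outgoing directions is strictly decreasing on $0\le q\le q_{\rm ext}$. The statement is false if $8M$ is replaced by $7M$.*

## 4 Shadows of KNK spacetime

Let $a<M$, fix $\theta_0$ and $\psi$, and put $w=q_{\rm ext}-q$. In (2.2) we have $h\ge0$ and $|s|\le M$.

A ray belongs to the shadow when $|P|\ge k\sqrt\Delta$ for all $r>r_+$. For $k>0$ this prevents $P$ from changing sign, so the condition is $r^2+h+sk\ge k\sqrt\Delta$. The shadow is therefore the region $k\le\rho(\psi)$, where

$$\frac1\rho=\max_{r\ge r_+}\frac{\sqrt\Delta-s}{r^2+h},\qquad \mathcal A=\frac12\int_0^{2\pi}\rho^2\,d\psi ,\tag{4.1}$$

and $\mathcal A$ is its area. The radius $\rho$ is measured from the point $(-a\sin\theta_0,0)$, which does not move with $q$. It is continuous in $w\ge0$.

**The critical orbit.** For $w>0$ the maximum in (4.1) is interior, because $\sqrt\Delta$ has infinite slope at $r_+$. With $z=r-M$ and $D=\sqrt\Delta$, it satisfies

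$$w=z^2-D^2,\qquad D(D-s)=U(r):=\frac{(r-M)(r^2+h)}{2r}.\tag{4.2}$$

The Jacobian of this system with respect to $(r,D)$ is $2J$, where $J=z(2D-s)-DU'$. Eliminating $s$ by (4.2) and using $U'-z=\frac M2(1+h/r^2)$, we find

$$DJ=\frac12\Big(1+\frac h{r^2}\Big)(rz^2-MD^2).\tag{4.3}$$

For real $w>0$ and $r>r_+$ we have $z>D>0$ and $r>M$, so $J>0$. At fixed $w$, the function $U-D(D-s)$ has slope $-J/D<0$ at each of its zeros. Hence (4.2) has exactly one solution outside the horizon. It is analytic in $w>0$, with

$$r_w=\frac{2D-s}{2J},\qquad D_w=\frac{U'}{2J}.$$

Differentiating (4.1) at its maximum gives

$$\partial_w\log\rho^2=\frac1{D(D-s)}=\frac1U .\tag{4.4}$$

As $w\to\infty$, which formally corresponds to negative $q$, we have $D\sim r/\sqrt2$ and $U\sim w\sim r^2/2$. In particular, $0<D_w<r_w$ for large $w$.

**Continuation to complex charge.** We now show that $1/U$ is a Stieltjes function of $w$. Let $\mathcal R$ be the set of complex solutions $(r,D)$ of the second equation in (4.2), with $r\ne0$, such that

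$$\operatorname{Im}w>0,\qquad 0<\operatorname{Im}D<\operatorname{Im}r ,$$

where $w=z^2-D^2$. The physical solution enters $\mathcal R$ when a large real $w$ is given a small positive imaginary part.

Write $r=x+iy$ and $D=d+i\gamma$, and set

$$\tilde h=\frac h{|r|^2},\qquad \kappa=x-\frac M2+\frac{M\tilde h}2 .$$

Then $\operatorname{Im}U=\kappa y$. The imaginary and real parts of $D(D-s)=U$ are

$$\gamma(2d-s)=\kappa y,\qquad d(d-s)-\gamma^2=\tfrac12\left[(1+\tilde h)x(x-M)-(1-\tilde h)y^2\right].\tag{4.5}$$

*Step 1: if $\operatorname{Im}w>0$ and $0\le\gamma\le y$, then $x>M/2$ and $0<\gamma<y$.* We must have $y>0$, since otherwise $w$ is real. By (4.5),

$$0<\operatorname{Im}w=2(x-M)y-2d\gamma=y\Big(x-\frac{3M}2-\frac{M\tilde h}{2}\Big)-s\gamma .$$

Hence $x>3M/2-|s|\ge M/2$. This gives $\kappa>0$, and then $\gamma\neq0$ by (4.5).

Suppose that $\gamma=y$. Then $\operatorname{Im}w>0$ means $d<x-M$, and (4.5) becomes

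$$d(\kappa-d)=\tfrac12(1+\tilde h)\left[x(x-M)+y^2\right].\tag{4.6}$$

If $x-M\le\kappa/2$, the left side is less than

$$(x-M)(\kappa-x+M)=\tfrac12(1+\tilde h)M(x-M).$$

If $x-M>\kappa/2$, the left side is at most $\kappa^2/4<\frac12\kappa(x-M)$, and $\kappa\le(1+\tilde h)x$. In both cases it is less than $\frac12(1+\tilde h)x(x-M)$. This contradicts (4.6).

*Step 2: $J\ne0$ on $\mathcal R$.* Here $D\ne0$, and $1+h/r^2\ne0$ because $x>0$. By (4.3), $J=0$ would require $D=\pm zv$, where $v=\sqrt{r/M}$ lies in the open first quadrant. Then $s=D-U/D$ becomes

$$\pm s=Mv^3-\frac{3M}{2}v-\frac{h}{2Mv^3}.$$

Since $x>M/2$,

$$\frac{\operatorname{Im}v^3}{\operatorname{Im}v}=\frac{|r|+2x}{M}>\frac32 .$$

So $Mv^3-\frac32Mv$ has positive imaginary part, and $-h/(2Mv^3)$ has nonnegative imaginary part. This is impossible, because $s$ is real.

*Step 3: the continuation exists.* On $\mathcal R$, $r$ stays away from $0$, and $|r|\to\infty$ forces $w\sim r^2/2\to\infty$. Thus $r$ and $D$ are bounded when $w$ is bounded. Together with Step 1, this shows that $w:\mathcal R\to\mathbb H$ is proper. By Step 2 it is a local biholomorphism, and therefore a covering.

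Since $\mathbb H$ is simply connected, the physical solution continues to all of $\mathbb H$ with values in $\mathcal R$. By the identity theorem, this continuation agrees with the real analytic solution along the whole half-line $w>0$. On $\mathcal R$ we have $\operatorname{Im}U=\kappa y>0$, so $1/U$ is a Stieltjes function of $w$.

**The shadow radius and area.** Because $w/U\to1$ as $w\to\infty$, the representation of $1/U$ has no constant term, and its measure has total mass one. In terms of $q$,

$$\frac1U=\int_{[q_{\rm ext},\infty)}\frac{d\nu(\sigma)}{\sigma-q}\tag{4.7}$$

for a probability measure $\nu$. Integrating (4.4) gives formula (4.8) below.

For $w\in\mathbb H$, that formula expresses $\arg\rho^2$ as an average of the angles $\arg(\sigma-q)\in(0,\pi)$. Hence $\rho^2$ is a complete Bernstein function of $w$.

It is not affine. If it were, (4.4) would make $U-w$ constant, whereas (4.2) gives $U-w=Mr+sD+O(1)\to\infty$. Its representing measure is therefore nonzero, and $(-1)^{n-1}\partial_w^n\rho^2>0$ for all $n\ge1$. Integrating over $\psi$ gives the same signs for $\mathcal A$.

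The Taylor series of $\rho^2$ about $q=0$ converges for $|q|<q_{\rm ext}$. All its terms after the first are negative, so by monotone convergence it also converges at $q_{\rm ext}$ and may be integrated over $\psi$. We arrive at the following result.

**Theorem 3.** *Let $0\le a<M$. For every inclination $\theta_0$ and direction $\psi$ there is a probability measure $\nu$ on $[q_{\rm ext},\infty)$ such that*

$$\rho^2(q)=\rho^2_{\rm Kerr}\,\exp\int\log\Big(1-\frac q\sigma\Big)\,d\nu(\sigma),\qquad0\le q\le q_{\rm ext}.\tag{4.8}$$

*For $0\le q<q_{\rm ext}$ and every $n\ge1$,*

$$\partial_q^n\rho^2<0,\qquad\partial_q^n\mathcal A<0 .$$

*In particular, the area is strictly decreasing and strictly concave in $q$. Moreover,*

$$\mathcal A(q)=\mathcal A_{\rm Kerr}-\sum_{n\ge1}\mathcal A_nq^n,\qquad \mathcal A_n>0,\tag{4.9}$$

*with convergence on the whole black hole range, including the extremal endpoint.*

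Every truncation of (4.9) thus overestimates the area. By concavity, the chord joining the Kerr and extremal areas underestimates it.

There are also explicit bounds in each direction. Let $r_K$ be the radius of the Kerr spherical photon orbit seen in the direction $\psi$, and put

$$U_K=\frac{(r_K-M)(r_K^2+a^2\cos^2\theta_0)}{2r_K}.$$

By (4.7), $\int d\nu/\sigma=1/U_K$. Jensen's inequality applied to (4.8) gives an upper bound. The concavity of $\log(1-q/\sigma)$ in $1/\sigma\in[0,1/q_{\rm ext}]$ gives a lower bound. Together they read

$$\Big(1-\frac q{q_{\rm ext}}\Big)^{q_{\rm ext}/U_K}\le\frac{\rho^2(q)}{\rho^2_{\rm Kerr}}\le1-\frac q{U_K}.\tag{4.10}$$

Both sides are exact to first order in $q$.

For the nonrotating dyon, (4.2) gives

$$\rho^2=\frac{(3M+\sqrt{9M^2-8q})^3}{2(M+\sqrt{9M^2-8q})}.$$

Its argument along the cut shows that $\nu$ is supported on $\sigma\ge9M^2/8$, with distribution function

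$$\frac1\pi\left[3\arctan\frac{t}{3M}-\arctan\frac tM\right],\qquad t=\sqrt{8\sigma-9M^2}.$$

This function increases from $0$ to $1$, as the theorem requires. In this case (4.10) becomes

$$\Big(1-\frac q{M^2}\Big)^{1/3}\le\frac{\rho^2}{27M^2}\le1-\frac q{3M^2}.$$

## 5 Conclusion

We first studied the rays scattered by a KNK black hole. At every spin and inclination, their deflection angle has the positive representation (3.8) in $q=Q_e^2+Q_m^2$. It is therefore decreasing and convex, and all its higher derivatives alternate in sign. Its nearest singularity is the value of $q$ at which the ray becomes critical. The geometric angle between the asymptotic directions decreases as well when $b\ge8M$. The best threshold in this last statement lies between $7M$ and $8M$, and we have not determined it.

We then studied the shadow. Its squared radius has the representation (4.8), and every derivative of its area with respect to $q$ is negative. Each further increment of $q$ thus removes more area than the previous one, while it has a smaller effect on the deflection of a given ray.

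These results concern null geodesics between points at infinity. Such rays feel the two charges only through $q$, so neither observable can separate $Q_m$ from $Q_e$. Within this setting, (3.9) and (4.10) bound the effect of a finite dyon charge by quantities evaluated at the Kerr black hole.
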